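# On the Regularity of Symmetric Rearrangements in Besov and Lizorkin-Triebel Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which Besov and Lizorkin-Triebel spaces on $\mathbb R^d$, $d\ge2$, with $s>0$ and $p\ge1$, are preserved by the symmetric decreasing rearrangement. They are the spaces with $s<1$ and the spaces $F^1_{p,2}$. In particular, the Pólya-Szegő inequality holds in $H^s_p$, up to a constant, if and only if $s\le1$. The proofs rest on the description of radial functions by thin annuli and by traces.

**Contents.** 1 Introduction. 2 Main results. 3 Rearrangement inequalities – proofs. 4 Loss of regularity – proofs.

## 1 Introduction

Since the work of Pólya and Szegő [PS], many variational problems have been reduced to radial functions by replacing $f$ with its symmetric decreasing rearrangement $f^\star$. The reduction relies on the following

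*Pólya-Szegő Principle: Let $1\le p\le\infty$. If $f\in W^1_p(\mathbb R^d)$, then $f^\star\in W^1_p(\mathbb R^d)$ and*
$$\|\,\nabla f^\star\,|L_p\|\le\|\,\nabla f\,|L_p\|. \tag{1}$$

For fractional smoothness the following is known.

- The analogue of (1) holds in the Slobodeckij spaces $W^s_p=F^s_{p,p}$, $0<s<1$, see Garsia and Rodemich [GR] and Almgren and Lieb [AL]. This includes $H^s_2$.
- The Besov spaces $B^s_{p,q}$, $0<s<1$, are preserved, see Kolyada's survey [Ko].
- In one variable, Cianchi [C2] proved that the decreasing rearrangement is bounded on Besov spaces for $s<1+1/p$. The same threshold governs $f\mapsto|f|$ in every dimension, see [BM, Os].

This leaves three questions which, to the best of our knowledge, have not been answered:

(a) Does the principle hold, with some constant, in the Bessel potential spaces $H^s_p=F^s_{p,2}$, $0<s<1$, $p\ne2$, and more generally in $F^s_{p,q}$?

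(b) Does it extend to $1\le s<1+1/p$ if $d\ge2$?

(c) How smooth must $f$ be for $f^\star$ to have more than one derivative?

Question (a) cannot be reached by real interpolation from (1), since that method produces only Besov spaces. We shall see that the answer is yes, and that rearrangement even improves the index $q$ (Theorem 1). The answer to (b) is no, with the sole exception of $F^1_{p,2}$ (Theorem 2). In (c) the threshold is $s=d$ (Theorem 3).

Our starting point is the work of Sickel, Skrzypczak and Vybíral [SSV] on radial functions, in which rearrangements are not considered. They describe a radial function by one coefficient for each annulus
$$P_{j,k}:=\{x:\ k2^{-j}\le|x|<(k+1)2^{-j}\},$$
weighted by the volume of that annulus. They deduce that, away from the origin, such a function is exactly as smooth as its trace on a line.

We use this idea in both directions. For (a) we bound the total volume of the annuli on which $f^\star$ is steep. For (b) we use that a ball of volume $m$ has diameter about $m^{1/d}$, while an annulus of radius one and volume $m$ has width about $m$. A small ball can therefore carry, at little cost, oscillations which become expensive in the trace of $f^\star$.

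Section 2 contains the statements. The inequalities are proved in Section 3. The counterexamples and the results on smooth functions are proved in Section 4. For the function spaces we rely on [T1, T2, T3].

### Notation

Throughout, $d\ge2$, and spaces are defined on $\mathbb R^d$ unless another domain is shown. We write $A^s_{p,q}$ for $B^s_{p,q}$ or $F^s_{p,q}$, with $p<\infty$ in the $F$-case. The symbols $\lesssim$, $\gtrsim$ hide constants depending only on $d,s,p,q$ and on fixed auxiliary functions.

Let $\omega_d$ be the volume of the unit ball and $v(x):=\omega_d|x|^d$. We put
$$f^*(\xi):=\inf\{t\ge0:\ |\{|f|>t\}|\le\xi\},\qquad f^\star(x):=f^*(v(x)).$$
If $p=\infty$, only functions vanishing at infinity are admitted. Besides (1) we use the classical estimate, see [LL],
$$\|\,f^\star-g^\star\,|L_p\|\le\|\,f-g\,|L_p\|,\qquad 1\le p\le\infty. \tag{2}$$

## 2 Main results

### 2.1 The Pólya-Szegő principle in Lizorkin-Triebel spaces

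**Theorem 1.** *Let $1\le p<\infty$.*

(i) *Let $0<s<1$ and $0<q\le\infty$. Then there is a constant $c$ such that*
$$\|\,f^\star\,|F^s_{p,q}\|\le c\,\|\,f\,|F^s_{p,\infty}\|\qquad\text{for all } f\in F^s_{p,\infty}.$$

(ii) *There is a constant $c$ such that $\|f^\star|F^1_{p,2}\|\le c\,\|f|F^1_{p,2}\|$ for all $f\in F^1_{p,2}$.*

**Remark 1.** (i) In part (i) the largest space of the scale is mapped into every other one. That $q$ plays no role for monotone functions is related to the inequalities of Muckenhoupt-Wheeden and Wolff for positive measures, see [AH].

(ii) Part (ii) is new only for $p=1$, where $F^1_{1,2}$ is the Hardy-Sobolev space.

### 2.2 The characterization of the preserved spaces

**Theorem 2.** *Let $s>0$, $1\le p\le\infty$ and $0<q\le\infty$. The following are equivalent.*

(i) *$f^\star\in A^s_{p,q}$ for every $f\in A^s_{p,q}$.*

(ii) *There is a constant $c$ with $\|f^\star|A^s_{p,q}\|\le c\,\|f|A^s_{p,q}\|$ for every $f\in A^s_{p,q}$.*

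(iii) *Either $s<1$, or $A^s_{p,q}$ is one of the spaces $F^1_{p,2}$, $1\le p<\infty$ (this includes $B^1_{2,2}$).*

*If* (iii) *fails, then* (i) *fails for a nonnegative function with compact support.*

**Corollary 1.** *Let $1<p<\infty$ and $s>0$. An inequality*
$$\|\,(-\Delta)^{s/2}f^\star\,|L_p\|\le c\,\|\,(-\Delta)^{s/2}f\,|L_p\|,\qquad f\in H^s_p,$$
*holds with some constant $c$ if and only if $s\le1$.*

**Remark 2.** Thus Cianchi's range $s<1+1/p$ is peculiar to one variable. For example, if $d\ge2$, no space $H^s_2$ with $1<s<3/2$ is preserved. We make no claim about the best constant in Corollary 1.

### 2.3 Rearrangements of smooth functions

By Theorem 2, smoothness of order $s>1$ is never fully inherited. Whether anything beyond order one is inherited depends on the dimension.

**Theorem 3.** (i) *There is a compactly supported function $f\ge0$ which belongs to $B^s_{\infty,\infty}$ for all $s<d$, and such that $f^\star$ belongs to no space $A^\sigma_{p,q}$ with $\sigma>1$ and $p\ge1$.*

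(ii) *Let $s>d$, and let $f\in B^s_{\infty,\infty}$ be real-valued with compact support. Then*
$$f^\star\in B^\sigma_{p,\infty},\qquad \sigma=1+\frac1p\cdot\frac{s-d}{s+d},\qquad 1\le p\le\infty .$$

**Remark 3.** (i) In particular, for real $f\in C_0^\infty$ we have $f^\star\in A^\sigma_{p,q}$ whenever $\sigma<1+1/p$. We do not decide the case $s=d$, and we do not claim that $\sigma$ in (ii) is optimal.

(ii) The function in (i) is a variant of Whitney's example [Wh]. Almgren and Lieb [AL] used such functions to show that $f\mapsto f^\star$ is discontinuous in $W^1_p$. In (ii) we combine Yomdin's method of polynomial approximation [Yo] with a variation estimate in the spirit of Cianchi's one-dimensional result [C1].

## 3 Rearrangement inequalities – proofs

### 3.1 Pointwise gradients and steep annuli

Let $0<s\le1$. A measurable function $g\ge0$ is called an *$s$-gradient* of $f$ if
$$|f(x)-f(y)|\le|x-y|^s\,(g(x)+g(y))$$
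for all $x,y$ outside a null set. For $1\le p<\infty$ the expression
$$\|\,f\,|L_p\|+\inf\{\|\,g\,|L_p\|:\ g \text{ is an $s$-gradient of } f\} \tag{3}$$
characterizes $F^s_{p,\infty}$ if $s<1$, and $F^1_{p,2}$ if $s=1$, and it is an equivalent norm. This follows from [Ha, KS, KYZ] and the identity $F^s_{p,q}=L_p\cap\dot F^s_{p,q}$.

Let $f\in L_p$ have the $s$-gradient $g\in L_p$. Since $g$ is also an $s$-gradient of $|f|$, we may assume $f\ge0$. Let $\varphi(r):=f^*(\omega_dr^d)$ be the trace of $f^\star$. For $\lambda>0$ we define
$$m(\lambda):=|\{g>\lambda\}|,\qquad \omega_d\,\varrho(\lambda)^d:=2m(\lambda).$$
For $I=[a,b]\subset(0,\infty)$ we put $V(I):=\omega_d(b^d-a^d)$. We call $I$ *$\lambda$-steep* if
$$\varphi(a)-\varphi(b)>8\lambda\,(b-a)^s .$$

**Lemma 1.** *Let $I_1,I_2,\dots\subset[\varrho(\lambda),\infty)$ be $\lambda$-steep intervals with disjoint interiors. Then $\sum_nV(I_n)\le m(\lambda)$.*

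**Proof.** Let $E$ be the set $\{g\le\lambda\}$ with the exceptional null set removed. The McShane extension
$$\tilde f(x):=\inf_{y\in E}\big(f(y)+2\lambda|x-y|^s\big)$$
agrees with $f$ on $E$ and satisfies $|\tilde f(x)-\tilde f(y)|\le2\lambda|x-y|^s$ everywhere.

Let $I=[a,b]$ be one of the intervals, and put $\delta:=b-a$, $\alpha:=\varphi(b)$, $\beta:=\varphi(a)$. By equimeasurability,
$$|\{f\ge\beta\}|\ge\omega_da^d,\qquad |\{\alpha<f<\beta\}|\le V(I). \tag{4}$$
The closed set $C:=\{\tilde f\ge\beta\}$ has finite measure, say $\omega_dr^d$. Since $a\ge\varrho(\lambda)$, we have $\omega_dr^d\ge\omega_da^d-m(\lambda)\ge\omega_da^d/2$.

If $\operatorname{dist}(x,C)\le4\delta$, then $\tilde f(x)\ge\beta-8\lambda\delta^s>\alpha$. Hence the Brunn-Minkowski inequality gives
$$|\{\alpha<\tilde f<\beta\}|\ge\omega_d\big((r+4\delta)^d-r^d\big)=4d\,\omega_d\int_0^\delta(r+4t)^{d-1}dt\ge4\cdot2^{-\frac{d-1}d}\,V(I)\ge2V(I).$$
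By (4), the part of this set lying in $E$ has measure at most $V(I)$. Therefore
$$|\{\alpha<\tilde f<\beta\}\setminus E|\ge V(I).$$
Since $\varphi$ is monotone, the open intervals $(\alpha,\beta)$ belonging to different $I_n$ are disjoint. Summation and $|\mathbb R^d\setminus E|=m(\lambda)$ prove the lemma. ∎

**Proposition 1.** *The function*
$$\gamma(x):=\sup_{b>|x|}\frac{\varphi(|x|)-\varphi(b)}{(b-|x|)^s}$$
*is an $s$-gradient of $f^\star$, and $|\{\gamma>8\lambda\}|\le4\,|\{g>\lambda\}|$ for all $\lambda>0$.*

**Proof.** Since $\varphi$ is right-continuous, the supremum may be taken over rational $b$, so $\gamma$ is measurable. The first assertion follows from $\big||x|-|y|\big|\le|x-y|$.

Let $\gamma(x)>8\lambda$ and $|x|>\varrho(\lambda)$. Then some interval $[|x|,b]$ is $\lambda$-steep, and it stays so after a slight enlargement to the left. Thus $|x|$ is an interior point of a $\lambda$-steep interval in $[\varrho(\lambda),\infty)$.

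A compact set of such radii is covered by finitely many of these interiors, and a minimal subcover splits into two disjoint families. By Lemma 1 the corresponding points $x$ have measure at most $2m(\lambda)$. The ball $|x|\le\varrho(\lambda)$ contributes another $2m(\lambda)$. ∎

### 3.2 Proof of Theorem 1

*Step 1.* Proposition 1 gives $\|\gamma|L_p\|\le8\cdot4^{1/p}\|g|L_p\|$. With (3) and $s=1$ this proves (ii).

*Step 2. Reduction of* (i) *to a sequence space.* By monotonicity in $q$ we may assume $q\le1$. Then the $q$-th power of the quasi-norm of $L_p(\ell_q)$ is subadditive. For $j,k\ge1$ let $\chi_{j,k}$ be the characteristic function of $P_{j,k}$, and put
$$a_{j,k}:=2^{js}\big(\varphi(k2^{-j})-\varphi((k+1)2^{-j})\big),\qquad \mathcal N:=\Big\|\Big(\sum_{j,k\ge1}a_{j,k}^q\,\chi_{j,k}\Big)^{1/q}\Big|L_p\Big\| .$$
Up to a constant, $\mathcal N$ is the quasi-norm of the decrements of $\varphi$ in the sequence space $f^s_{p,q,d}$ of [SSV]. We claim that
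$$\|\,f^\star\,|F^s_{p,q}\|\lesssim\|\,f\,|L_p\|+\mathcal N. \tag{5}$$

We use the characterization by local means [T3, Thm. 1.10]. It provides a smooth kernel $K$, supported in the unit ball, with $\int K=0$ and the following property. With $K_j:=2^{jd}K(2^j\cdot)$,
$$\|\,f^\star\,|F^s_{p,q}\|\lesssim\|\,f^\star\,|L_p\|+\Big\|\Big(\sum_{j\ge1}2^{jsq}|K_j*f^\star|^q\Big)^{1/q}\Big|L_p\Big\| .$$
If $x\in P_{j,k}$ and $k\ge2$, the monotonicity of $\varphi$ yields
$$2^{js}|K_j*f^\star(x)|\lesssim a_{j,k-1}+a_{j,k}+a_{j,k+1}. \tag{6}$$
For $0<|y|<3\cdot2^{-j}$ we have
$$0\le f^\star(y)-\varphi(3\cdot2^{-j})\le2^{-js}a_{j,2}+\sum_{l\ge j}2^{-ls}a_{l,1}\,\chi_{\{|y|<2^{1-l}\}} .$$
Hence, for $|x|<2^{1-j}$,
$$2^{js}|K_j*f^\star(x)|\lesssim a_{j,2}+\sum_{n\ge0}2^{-n(d+s)}a_{j+n,1}. \tag{7}$$

Let $\tilde\chi_{j,k}$ be the characteristic function of $\bigcup_{|l-k|\le2}P_{j,l}$. The Hardy-Littlewood maximal function of $\chi_{j,k}$ is bounded below on this set. So the Fefferman-Stein inequality [FS] in $L_{p/r}(\ell_{q/r})$, $0<r<q$, shows that replacing $\chi_{j,k}$ by $\tilde\chi_{j,k}$ increases $\mathcal N$ at most by a constant factor. This takes care of (6) and of the first term in (7).

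After the substitution $x=2^ny$, the $n$-th term of the sum in (7) contributes at most $c\,2^{-n(d+s)}2^{nd/p}\mathcal N$. These bounds decay geometrically, and (5) follows.

*Step 3. Estimate of $\mathcal N$.* For $i\in\mathbb Z$ let $\mathcal A_i$ be the set of dyadic intervals $I_{j,k}:=[k2^{-j},(k+1)2^{-j}]$, $j,k\ge1$, with $2^i<a_{j,k}\le2^{i+1}$.

The maximal members of $\mathcal A_i$ have disjoint interiors and are $\lambda$-steep for $\lambda=2^{i-3}$. Those which begin to the left of $\varrho(\lambda)$ lie in $(0,2\varrho(\lambda))$, because $k\ge1$. Lemma 1 therefore gives
$$\sum_{I\in\mathcal A_i\text{ maximal}}V(I)\le(1+2^{d+1})\,m(2^{i-3}). \tag{8}$$

Let $\mathcal A_{i,n}$ consist of those members of $\mathcal A_i$ which lie exactly $n$ generations below a maximal one. The corresponding annuli are pairwise disjoint. We denote their union by $\Omega_{i,n}$.

The decrements of $\varphi$ are nonnegative and additive. Hence a maximal interval $I$ contains at most $2\cdot2^{ns}$ members $I'$ of $\mathcal A_{i,n}$. Each of them satisfies $V(I')\le2^{d-1}2^{-n}V(I)$. By (8),
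$$|\Omega_{i,n}|\lesssim2^{-n(1-s)}\,m(2^{i-3}).$$
Put $S_n:=\big(\sum_i2^{(i+1)q}\chi_{\Omega_{i,n}}\big)^{1/q}$. A geometric sum is comparable to its largest term, so
$$\|\,S_n\,|L_p\|^p\lesssim\sum_i2^{ip}\,|\Omega_{i,n}|\lesssim2^{-n(1-s)}\,\|\,g\,|L_p\|^p .$$
Since $s<1$, we obtain $\mathcal N^q\le\sum_n\|S_n|L_p\|^q\lesssim\|g|L_p\|^q$. Together with (3) and (5) this proves (i). ∎

## 4 Loss of regularity – proofs

### 4.1 Traces and auxiliary estimates

Let $s>0$ and $p,q\ge1$. By [SSV, Cor. 1] for $p<\infty$ and [SSV, Thm. 2] for $p=\infty$, the trace of a radial function $F\in A^s_{p,q}$ with support in $|x|\ge\tau>0$ has norm at most $c_\tau\|F|A^s_{p,q}\|$ in $A^s_{p,q}(\mathbb R)$. Multiplication by a cut-off function and the change of variable $\xi=\omega_dr^d$ give
$$\|\,\chi f^*\,|A^s_{p,q}(\mathbb R)\|\le c_\chi\,\|\,f^\star\,|A^s_{p,q}\|,\qquad\chi\in C_0^\infty(0,\infty). \tag{9}$$

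For a function $u$ of one variable let $D_tu(\xi):=t^{-1}\int_{-t}^t|\Delta^2_hu(\xi)|\,dh$. By [T2, 3.5.3], with the usual modification for $q=\infty$,
$$\begin{aligned}\|u|B^1_{p,q}(\mathbb R)\|&\gtrsim\Big(\int_0^1t^{-q}\|D_tu|L_p(\mathbb R)\|^q\,\frac{dt}t\Big)^{1/q},\\ \|u|F^1_{p,q}(\mathbb R)\|&\gtrsim\Big\|\Big(\int_0^1t^{-q}(D_tu)^q\,\frac{dt}t\Big)^{1/q}\Big|L_p(\mathbb R)\Big\| .\end{aligned} \tag{10}$$

We also need two upper bounds.

First, let $0<q\le\infty$, $r:=\min(1,q)$ and $M,T\ge2$. Suppose $\|u|W^1_p\|\le a$ and $\|u|W^M_p\|\le aT^{M-1}$. Then the $j$-th Littlewood-Paley block of $u$ has $L_p$-norm $\lesssim a2^{-j}\min(1,(T2^{-j})^{M-1})$. Since $B^s_{p,r}\hookrightarrow A^s_{p,q}$,
$$\|u|A^s_{p,q}\|\lesssim aT^{s-1}\quad(1<s<M),\qquad\|u|A^1_{p,q}\|\lesssim a(\log T)^{1/r}. \tag{11}$$

Second, let $X$ be $F^1_{p,q}$ or $B^1_{1,q}$ with $q\ge2$, or let $X=B^1_{\infty,\infty}$. If $u$ is Lipschitz and supported in a ball of radius $\varrho\lesssim1$, then
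$$\|u|X\|\lesssim\varrho^{d/p}\,\|\nabla u|L_\infty\| . \tag{12}$$
For $\varrho=1$ and $p<\infty$ this follows from $W^1_{2p}=F^1_{2p,2}$, local means and Hölder's inequality. For $p=\infty$ it is obvious. The general case follows by dilation.

### 4.2 Test functions

An *edge* is a continuous nonincreasing function $\Gamma:\mathbb R\to[0,1]$ which equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Fix $x_0$ with $v(x_0/2)=2$. For edges $\Gamma,\Lambda$ and $0<m\le1/2$ we put
$$G(x):=\Gamma(v(x)-1),\qquad H(x):=\Lambda\Big(\frac{v(x-x_0)}m-1\Big). \tag{13}$$
The supports of $G$ and $H$ are disjoint and lie in a fixed ball $B_0$ centered at $0$. In particular, the distribution function of $G+H$ is the sum of those of $G$ and $H$.

Let $\mathcal T$ be the class of continuous functions $u\ge0$ in $A^s_{p,q}$, supported in $B_0$, which are equal to their maximum on some ball. Comparing level sets, one sees that for $u_1,u_2\ge0$
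$$(u_1+u_2)^\star=u_1^\star+u_2^\star\qquad\text{if } u_1=\max u_1 \text{ on } \{u_2>0\}. \tag{14}$$
The next lemma is a gliding hump argument of the kind used for composition operators, cf. [Bo].

**Lemma 2.** *Suppose that $\|u^\star|A^s_{p,q}\|/\|u|A^s_{p,q}\|$ is unbounded on $\mathcal T$. Then there is a compactly supported $f\ge0$ in $A^s_{p,q}$ with $f^\star\notin A^s_{p,q}$.*

**Proof.** We may assume that the quotient is always finite. We construct $f_n=u_1+\dots+u_n$ inductively, where $u_n$ is a multiple of a translated and dilated element of $\mathcal T$.

The translation and dilation are fixed first, so that $u_n$ is supported in a ball on which $f_{n-1}$ is maximal. They change the quotient only by a fixed factor. Hence we can choose $u_n$ as small as we like in $A^s_{p,q}$ and in $L_1$, and $u_n^\star$ as large as we like in $A^s_{p,q}$. By (14) we can achieve $\|f_n^\star|A^s_{p,q}\|>n$.

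By Fatou's lemma, this strict inequality persists in an $L_1$-neighborhood of $f_n^\star$. In view of (2), we can take the later terms so small that $f:=\sum_nu_n$ converges in $A^s_{p,q}$ and $f^\star$ lies in all these neighborhoods. ∎

Fix a smooth edge $\Gamma_0$. For $N\in\mathbb N$ and $0<\varepsilon\le1/12$ we define the staircase
$$\Lambda_{N,\varepsilon}(\tau):=\frac1N\sum_{k=1}^N\Gamma_0\Big(\frac{N\tau-k+\varepsilon}\varepsilon\Big).$$
It satisfies $|\Lambda_{N,\varepsilon}^{(n)}|\le c_nN^{n-1}\varepsilon^{-n}$ for $n\ge1$. Put $t_k:=1-k/N$.

We say that a nonincreasing function $u$ has a *step* of type $(\ell,w,\eta)$ at $b$ if $u$ is constant on $[b-\ell,b]$ and $u(b)-u(b+w)\ge\eta$.

**Lemma 3.** *Let $f=G+H$ with $\Lambda=\Lambda_{N,\varepsilon}$. Suppose that*
$$|\{t_{k+1}<G<t_k\}|\le2\varepsilon m/N\quad\text{for at least $N/2$ indices } k\in\{0,\dots,N-1\}. \tag{15}$$

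(i) *The function $f^*$ has at least $N/2$ steps in $[1,4]$, at different heights, of type*
$$(\ell,w,\eta)=\Big(\frac m{2N},\ \frac{3\varepsilon m}N,\ \frac1N\Big).$$

(ii) *For every $M\ge2$ there are $\varepsilon_M,c_M>0$ with the following property. If $\varepsilon=\varepsilon_M$ and $h=c_Mm/N$, then*
$$\|\,\Delta^M_{he_1}f^\star\,|L_p(Z)\|\gtrsim N^{-1}m^{1/p},$$
*where $Z$ is the set of all $x$ for which the segment $[x,x+Mhe_1]$ lies in $\{1/2\le v\le5\}$.*

**Proof.** We have $|\{H=t_k\}|\ge(1-\varepsilon)m/N$ and $|\{t_{k+1}<H<t_k\}|\le\varepsilon m/N$. So for $k$ as in (15) there is a step at $b=|\{f\ge t_k\}|$. This proves (i).

For (ii) consider the half-lines $\{(x_1,x'):x_1>0\}$ with $|x'|$ less than a small constant. On them $c_1\le\partial_1v\le c_2$ as long as $1/2\le v\le5$. So on each of them $f^\star$ has $N/2$ steps of type $(\ell/c_2,w/c_1,\eta)$.

Put $h:=\ell/(Mc_2)$ and $\varepsilon_M:=c_1/(12Mc_2)$. Then $w/c_1\le h/2$. For a step at $b$ let $b+h/2-Mh<x_1<b-(M-1)h$. The first $M$ points of the difference lie in the flat part of the step, and the last one lies beyond the descent. Hence the difference has modulus at least $\eta$. Integration gives (ii). ∎

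By Chebyshev's inequality, (15) holds for every $N$ if $\Gamma=\Gamma_0(\cdot/(\varepsilon m))$.

### 4.3 Proof of Theorem 2

Obviously (ii) implies (i). In the $F$-case, (iii) implies (ii) by Theorem 1. In the $B$-case with $s<1$, (1) and (2) show that rearrangement increases the $K$-functional of $(L_p,W^1_p)$ at most by a constant factor. Since $B^s_{p,q}=(L_p,W^1_p)_{s,q}$, we obtain (ii) again.

Now suppose that (iii) fails. Because $B^1_{p,p}=F^1_{p,p}$ for $p<\infty$, one of the four steps below applies. By Lemma 2 it suffices to show that
$$Q(f):=\|f^\star|A^s_{p,q}\|\,/\,\|f|A^s_{p,q}\|$$
is unbounded on $\mathcal T$.

*Step 1. Let $s>1$.* Fix an integer $M>s$ and put $\varepsilon=\varepsilon_M$. Let $f=G+H$ with $\Gamma=\Gamma_0(\cdot/(\varepsilon m))$ and $\Lambda=\Lambda_{N,\varepsilon}$. Lemma 3(ii) gives
$$\|f^\star|A^s_{p,q}\|\gtrsim\|f^\star|B^s_{p,\infty}\|\gtrsim m^{1/p-s}N^{s-1}.$$
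By (11), with $a$ of order $m^{1/p-1/d}$ and $T$ of order $Nm^{-1/d}$,
$$\|H|A^s_{p,q}\|\lesssim m^{1/p-s/d}N^{s-1}.$$
The function $G$ is smooth and does not depend on $N$. Hence $\liminf_{N\to\infty}Q(f)\gtrsim m^{-s(1-1/d)}$, which tends to infinity as $m\to0$.

*Step 2. Let $s=1$, and let either $q<2$, or $A=B$ and $2\le q<p$.* Let $\Gamma_1$ be a smooth edge with $\Gamma_1(\tau)=1-\tau$ on $[1/4,3/4]$. Put $J:=[3/4,5/4]$. For a large integer $L$ we shall choose $\Phi\in C_0^\infty(J)$ with
$$|\Phi'|\le1/4,\qquad|\Phi''|\lesssim16^L. \tag{16}$$
Define $\Lambda:=\Gamma_1$ outside $[1/4,3/4]$, and on this interval by
$$\Lambda\big(\tau/2+\Phi(\tau)\big):=1-\tau/2+\Phi(\tau),\qquad1/2\le\tau\le3/2 .$$
Then $\Lambda$ is a smooth edge with $|\Lambda'|\lesssim1$ and $|\Lambda''|\lesssim16^L$.

Let $f=G+H$ with this $\Lambda$ and with $\Gamma=\Gamma_1(\cdot/m)$. For $t=1-\tau/2+\Phi(\tau)$ we find
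$$|\{f>t\}|=1+m(1-t)+m+m\big(\tau/2+\Phi(\tau)\big)=1+m+m\tau .$$
Consequently
$$f^*(1+m+m\tau)=1-\tau/2+\Phi(\tau),\qquad1/2<\tau<3/2 .$$
Put $q_1:=\max(1,q)$. From (9), (10) and a change of scale we obtain
$$\|f^\star|A^1_{p,q}\|\gtrsim m^{1/p-1}\Big(\int_0^{1/8}t^{-q_1}\|D_t\Phi|L_{p_1}(J)\|^{q_1}\,\frac{dt}t\Big)^{1/q_1}. \tag{17}$$
Here $p_1=p$ is allowed in the $B$-case. By the inequalities of Hölder and Minkowski, $p_1=1$ is allowed in both cases. We now choose $\Phi$ so that the last factor in (17) is $\gtrsim L^\kappa$ for some $\kappa>0$.

*Substep 2.1. Let $q<2$.* We use the classical bounded Riesz product, see [Zy],
$$\operatorname{Im}\prod_{l=1}^L\big(1+iL^{-1/2}\cos4^l\tau\big).$$
This trigonometric polynomial has degree less than $4^{L+1}$, mean zero and modulus at most $e^{1/2}$. Its Fourier coefficient at $4^l$ is $L^{-1/2}/2$. Let $\Pi$ be its primitive with $\Pi(0)=0$.

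Put $\Phi(\tau):=c\,\zeta(\tau)\,\Pi(16\pi\tau)$, where $\zeta\in C_0^\infty(J)$ equals $1$ on $[7/8,9/8]$. For small $c$, (16) holds. Testing against a character on the period $[15/16,17/16]$ gives
$$\|\Delta^2_h\Phi|L_1(J)\|\gtrsim L^{-1/2}\,4^{-l}\,\big|e^{16\pi i4^lh}-1\big|^2,\qquad|h|\le1/32 .$$
Hence $t^{-1}\|D_t\Phi|L_1(J)\|\gtrsim L^{-1/2}$ for $4^{-l}/64\le t\le4^{-l}/32$ and $1\le l\le L$. We may take $\kappa=1/q_1-1/2$.

*Substep 2.2. Let $A=B$ and $2\le q<p$.* Divide $J$ into $L$ equal intervals $J_l$, $L<l\le2L$. Let $\zeta_l\in C_0^\infty(J_l)$ be rescaled copies of one function, with $\zeta_l=1$ on the middle half of $J_l$. Put
$$\Phi(\tau):=c\sum_l4^{-l}\zeta_l(\tau)\sin4^l\tau .$$
Again (16) holds for small $c$. For $4^{-l}\le t\le2\cdot4^{-l}$ we have $D_t\Phi\gtrsim t$ on the middle quarter of $J_l$. We may take $\kappa=1/q-1/p$.

*Substep 2.3.* Choose $m:=L^{-2/r}$, where $r=\min(1,q)$. By (11),
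$$\|G|A^1_{p,q}\|\lesssim m^{1/p-1}(\log L)^{1/r},\qquad\|H|A^1_{p,q}\|\lesssim m^{1/p-1/d}L^{1/r}\le m^{1/p-1}.$$
The last inequality uses $d\ge2$. Thus $Q(f)\gtrsim L^\kappa(\log L)^{-1/r}\to\infty$.

*Step 3. Let $s=1$, $A=B$, $q\ge2$ and $q>p$.* Let $G$ and $H=H_N$ be as in Step 1, with $M=2$. Fix $\theta$ with $1/\theta\in\mathbb N$, $\theta^d\le1/20$ and $\theta B_0\subset\{v\le1/2\}$. For $0\le i<L$ put $N_i:=\theta^{i-L}$ and
$$G_i:=\theta^{i(1-d/p)}G(\theta^{-i}\cdot),\qquad\tilde H_i:=\theta^{i(1-d/p)}H_{N_i}(\theta^{-i}\cdot),\qquad f:=\sum_{i<L}(G_i+\tilde H_i).$$

By (14), $f^\star=\sum_i(G_i+\tilde H_i)^\star$. On each of the disjoint annuli $\theta^i\{1/2\le v\le5\}$, all summands but the $i$-th are constant. We apply Lemma 3(ii) on each annulus, with the common increment $h=c_Mm\theta^L$. This gives
$$\|f^\star|B^1_{p,q}\|\gtrsim h^{-1}\|\Delta^2_{he_1}f^\star|L_p\|\gtrsim L^{1/p}m^{1/p-1}.$$

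Next, $\|\Delta^2_yG_i|L_p\|\le C_m\min(\theta^i,\theta^{-i}|y|^2)$. The sum of these bounds is at most $C_m'|y|\min(1,\theta^{-L}|y|)$. Hence
$$\Big\|\sum_iG_i\,\Big|B^1_{p,q}\Big\|\le C_m''\,L^{1/q}.$$
Finally,
$$\Big\|\sum_i\tilde H_i\,\Big|B^1_{p,q}\Big\|\lesssim L^{1/p}m^{1/p-1/d}.$$
For $p>1$ this follows from $W^1_p\hookrightarrow B^1_{p,q}$, since the supports are disjoint. For $p=1$ it follows from (12) and the triangle inequality.

Because $q>p$, we obtain $\liminf_{L\to\infty}Q(f)\gtrsim m^{-(1-1/d)}$, and we let $m\to0$.

*Step 4. Let $A^s_{p,q}$ be $F^1_{p,q}$ with $q>2$, or $B^1_{\infty,\infty}$.* By a theorem of Shapiro [Sh], see also Kahane [Ka], there is a nonconstant, continuous, nondecreasing singular function whose second differences are $O\big(h(\log1/h)^{-1/2}\big)$ uniformly. It belongs locally to $B^1_{\infty,q}(\mathbb R)$ for all $q>2$.

We multiply its derivative by a smooth nonnegative cut-off function, integrate and normalize. This yields a singular edge $\Gamma\in B^1_{\infty,q}(\mathbb R)$. By [SSV, Thm. 2], the radial function $G$ in (13) belongs to $B^1_{\infty,q}$. Since $G$ has compact support, local means show that $G\in A^1_{p,q}$.

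We claim that, for given $\varepsilon$ and $m$, condition (15) holds for all large $N$. Since $\Gamma$ is singular, there is a finite union $U$ of intervals with $|U|\le\varepsilon m/4$ on which $\Gamma$ decreases by at least $7/8$ in total. For large $N$, at least $3N/4$ of the intervals $(t_{k+1},t_k)$ have their preimage under $\Gamma$ inside $U$. At most $N/8$ of these preimages are longer than $2\varepsilon m/N$. This proves the claim.

Let $m:=\varepsilon^2$ and $f=G+H$ with $\Lambda=\Lambda_{N,\varepsilon}$ for such an $N$. By (12),
$$\|f|A^1_{p,q}\|\lesssim1+\varepsilon^{-1}m^{1/p-1/d}\lesssim m^{1/p-1}.$$
Consider a step of $f^*$ at $b$, as in Lemma 3(i), and let $2w\le\tau\le\ell$. For $3\tau/4<h<\tau$ we have $|\Delta^2_hf^*(b-\tau)|\ge\eta$. Hence $\tau^{-1}D_\tau f^*(b-\tau)\ge\eta/(4\tau)$.

For $p<\infty$ we apply (9) and (10) to $F^1_{p,\infty}$ and obtain
$$\|f^\star|F^1_{p,q}\|^p\gtrsim N\eta^p\int_{2w}^\ell\tau^{-p}\,d\tau\gtrsim m^{1-p}\log\frac1{12\varepsilon}.$$
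For $p=\infty$ we obtain $\|f^\star|B^1_{\infty,\infty}\|\gtrsim\eta/w\gtrsim(\varepsilon m)^{-1}$. In both cases $Q(f)\to\infty$ as $\varepsilon\to0$. ∎

### 4.4 Proof of Corollary 1

The space $H^s_p=F^s_{p,2}$ is normed by $\|f|L_p\|+\|(-\Delta)^{s/2}f|L_p\|$. If $s\le1$, we apply Theorem 1 to $f(\lambda\,\cdot)$ and let $\lambda\to\infty$. If $s>1$, the inequality would contradict Theorem 2. ∎

### 4.5 Proof of Theorem 3

*Step 1. The function in* (i). Put $\varepsilon_j:=(j+1)^{-2}$ and $\mathcal Q_0:=\{[0,1]^d\}$. We bisect each cube of $\mathcal Q_{j-1}$ into $2^d$ cubes and shrink each of these about its center by the factor $1-\varepsilon_j$. The resulting cubes form $\mathcal Q_j$. Their side length lies between $2^{-j-1}$ and $2^{-j}$. The children $Q$ of each cube receive the labels $e(Q)=0,\dots,2^d-1$.

For $Q\in\mathcal Q_j$ choose a smooth function $\psi_Q\ge0$ which equals $1$ on $Q$ and satisfies $|D^\alpha\psi_Q|\le c_\alpha(j^22^j)^{|\alpha|}$. We require its support to lie in the cube obtained by shrinking with the factor $1-\varepsilon_j/2$ instead. Put
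$$f:=\sum_{j\ge1}2^{-jd}\sum_{Q\in\mathcal Q_j}e(Q)\,\psi_Q .$$
The $j$-th term has norm $\lesssim2^{-jd}(j^22^j)^s$ in $B^s_{\infty,\infty}$. Hence $f\in B^s_{\infty,\infty}$ for all $s<d$.

*Step 2. Its rearrangement.* Fix a large $j$ and put $\eta:=2^{-jd}$. On each $Q\in\mathcal Q_j$, outside the supports belonging to its children, $f$ is constant. These constants run through all the numbers $k\eta$, $0\le k<1/\eta$. So for $1\le k<1/(2\eta)$ the function $f^*$ equals $k\eta$ on an interval $[b_k-3\delta,b_k]$, where $\delta:=c\,j^{-2}\eta$. These intervals lie in $[c_0,1]$, with $c_0:=|\{f\ge1/2\}|>0$.

At least $1/(4\eta)$ indices $k\ge2$ satisfy $b_{k-1}-b_k\le8\eta$. Take such a $k$ and $\xi\in(b_k-2\delta,b_k-\delta)$. Let $n$ be the first integer with $\xi+n\delta\ge b_{k-1}-2\delta$. Then $n\lesssim j^2$.

The differences $\Delta_\delta f^*(\xi+i\delta)$, $0\le i<n$, have sum $-\eta$, and the first of them vanishes. Therefore
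$$\sum_{i<n}|\Delta^2_\delta f^*(\xi+i\delta)|\ge\eta/n .$$
We integrate in $\xi$ and sum over $k$. The intervals $(b_k-2\delta,b_{k-1}-2\delta)$ are disjoint, so
$$\|\Delta^2_\delta f^*|L_1(c_0,1)\|\gtrsim\delta\,j^{-2}\gtrsim\delta\,(\log1/\delta)^{-2}.$$
By (9), $f^\star\notin B^\sigma_{1,\infty}$ for $1<\sigma<2$. Since $f^\star$ has compact support, (i) follows from the elementary embeddings.

*Step 3. Piecewise polynomials.* Let $S$ be a real function with Lipschitz constant $1$, supported in a fixed ball. Suppose that its support is covered by $n$ non-overlapping cubes, on each of which $S$ is a polynomial of degree at most $n_1$. We claim that
$$\|\,\Delta^2_hS^\star\,|L_1\|\le c\,n\,|h|^2, \tag{18}$$
where $c$ depends only on $d$, $n_1$ and the ball.

For each of the cubes put $\mu_Q(t):=|\{x\in Q:|S(x)|>t\}|$. By [CLR], the volume of the fibers of a semialgebraic family of bounded sets is definable, as a function of the parameters, in the o-minimal structure $\mathbb R_{\rm an,exp}$. Uniform finiteness and cell decomposition [DM] yield a number $n_0=n_0(d,n_1)$ with the following property. After the removal of at most $n_0$ points from $(0,\infty)$, the function $\mu_Q$ is $C^1$ and $\rho_Q:=-\mu_Q'\ge0$ is monotone on each remaining interval.

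Let $Y$ be the set of all removed points and $\rho:=\sum_Q\rho_Q$. For $y>0$ and $\alpha_i,\beta_i\ge0$, changing one summand at a time gives
$$\Big|\frac1{y+\sum\alpha_i}-\frac1{y+\sum\beta_i}\Big|\le\sum_i\Big|\frac1{y+\alpha_i}-\frac1{y+\beta_i}\Big| .$$
Hence the variation on $(0,\infty)\setminus Y$ satisfies
$$\operatorname{Var}\frac1{y+\rho}\le\sum_Q\operatorname{Var}\frac1{y+\rho_Q}\le\frac{(2n_0+1)\,n}y . \tag{19}$$

Let $\varphi$ be the trace of $S^\star$. By (1), it has Lipschitz constant at most $1$. If $r>0$ and $\varphi(r)\notin Y\cup\{0\}$, then $\sum_Q\mu_Q(\varphi(r))=\omega_dr^d$. It follows that
$$\rho(\varphi(r))\ge d\omega_dr^{d-1},\qquad\varphi'(r)=-\frac{d\omega_dr^{d-1}}{\rho(\varphi(r))}.$$
The remaining radii form at most $n_0n+1$ points or intervals on which $\varphi$ is constant.

For $a\le r\le2a$ we use (19) with $y=d\omega_da^{d-1}$. There $\rho\ge y$, so $1/\rho$ is a function of $1/(y+\rho)$ with Lipschitz constant at most $4$. We conclude that $\varphi'$ has variation at most $c\,n$ on $[a,2a]$.

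Summation over dyadic $a$ gives $\int_0^\infty r^{d-1}|d\varphi'|\le c\,n$, since $d\ge2$. By the trace theorem for radial functions of bounded variation [SSV, Thm. 12], $\varphi'(|x|)$ has norm at most $c\,n$ in $BV(\mathbb R^d)$. The same is true for $\nabla S^\star=\varphi'(|x|)\,x/|x|$, because $|\varphi'|\le1$ and $|x|^{-1}$ is locally integrable. This proves (18).

*Step 4. Proof of* (ii). Let $0<\tau\le1$, and let $(\vartheta_\nu)$ be the partition of unity by multilinear hat functions on the grid $\tau\mathbb Z^d$. On $\operatorname{supp}\vartheta_\nu$ choose a polynomial $p_\nu$ of degree at most $[s]$ with $|f-p_\nu|\le C\tau^s$, and take $p_\nu=0$ if $f$ vanishes there. Here and below $C$ depends on $f$. By Markov's inequality, $|\nabla p_\nu|\le C$ on this set.

The function $S:=\sum_\nu\vartheta_\nu p_\nu$ satisfies $|f-S|\le C\tau^s$. It is Lipschitz uniformly in $\tau$, because
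$$\nabla S=\sum_\nu\vartheta_\nu\nabla p_\nu+\sum_\nu(p_\nu-f)\nabla\vartheta_\nu .$$
It has at most $C\tau^{-d}$ polynomial pieces. By (2) and (18), with $\tau=|h|^{2/(s+d)}$ and $|h|\le1$,
$$\|\Delta^2_hf^\star|L_1\|\le C\big(\tau^s+\tau^{-d}|h|^2\big)=2C\,|h|^{2s/(s+d)}.$$
By (1) we also have $\|\Delta^2_hf^\star|L_\infty\|\le C|h|$. Hölder's inequality now gives $\|\Delta^2_hf^\star|L_p\|\le C|h|^\sigma$ with $\sigma$ as stated. ∎
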